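\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Continuous Roots of Normal States\\
(Equilibrium in Finite Time and Quasi-Analyticity)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which faithful normal states on $B(H)$ can be reached exactly, at a
finite time and from every initial state, by a quantum Markov semigroup. For
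states whose eigenvalues $\lambda_n$ satisfy a doubling condition, we show
that a semigroup with a unit can do this if and only if
$\sum n^{-2}\log(1/\lambda_n)<\infty$. In particular, the Gibbs state of two
harmonic oscillators can be so reached, while that of one oscillator cannot.
We also find faithful states that are reached by no quantum Markov semigroup
at all.
\end{abstract}

\section{Introduction}

Let $H$ be a separable, infinite dimensional Hilbert space. By a
\emph{quantum Markov semigroup} we shall mean a strongly continuous semigroup
$\{T_t\}_{t\geq 0}$ of completely positive, trace preserving maps on the trace
class of $H$. Its adjoint $\{\Theta_t\}_{t\geq0}$ is a semigroup of normal,
unital, completely positive maps on $B(H)$. Every density operator $\rho$ is
the limit at infinity of such a semigroup: take
$T_t(x)=e^{-t}x+(1-e^{-t})\tr(x)\rho$. Our concern is whether the limit can be
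attained, that is, whether one can have
\begin{equation}
T_1(x)=\tr(x)\rho\quad\text{for all }x.  \label{reach}
\end{equation}
When (\ref{reach}) holds we say that the semigroup \emph{reaches} $\rho$. The
choice of the time $1$ is only a normalization.

Bhat, Hillier, Mallick and Vijaya Kumar \cite{BHMV} call such a semigroup a
\emph{continuous root} of the state $\tr(\rho\,\cdot)$, and the problem of
deciding which states have continuous roots goes back to their paper. The
analogous question for Markov chains was considered by Glynn and Iglehart
\cite{GI}. States of finite rank are easy to treat. A pure state has a root,
which is built from a nilpotent shift (see \cite{BHMV} and equation
(\ref{Tzero}) below). A mixed state of finite rank has none, since a matrix
exponential is invertible. The difficulty lies with states of infinite rank,
and in particular with faithful states. For these, as far as we know, neither
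an obstruction nor a criterion has been found.

We show that the answer is governed by the rate of decay of the eigenvalues
$\lambda_0\geq\lambda_1\geq\cdots>0$ of $\rho$, through a condition that is
familiar from the Denjoy--Carleman theorem:
\begin{equation}
\sum_{n\geq1}\frac{\log(1/\lambda_n)}{n^2}<\infty .  \label{DC}
\end{equation}
Our sharpest result concerns semigroups that have a \emph{unit} in the sense
of Arveson \cite{Arv97}. These are the semigroups that dominate a semigroup of
the form $x\mapsto K_txK_t^*$ (Definition \ref{unit}). They include every
semigroup obtained by solving a Lindblad equation, with bounded or unbounded
coefficients, by the method of Davies \cite{Dav}, because the solution is
built by adding completely positive terms to a semigroup of that form. By
\cite{Arv97}, the semigroups without units are those whose minimal endomorphic
dilations are non-spatial, like the example of Powers \cite{Pow}.

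Write $Z(\beta)=\tr\rho^{\beta}\in(0,\infty]$, and let $N(x)$ be the number of
$n$ with $\lambda_n\geq e^{-x}$. We call $\rho$ \emph{regular} if
$N(2x)=O(N(x))$ as $x\to\infty$. The Gibbs states of any Hamiltonian that
obeys a Weyl law are regular. Our principal result, Theorem \ref{main}, is
this:
\begin{quote}
\emph{A faithful, regular density operator is reached by a quantum Markov
semigroup with a unit if and only if its eigenvalues satisfy (\ref{DC}).}
\end{quote}
It is a consequence of three statements that require no regularity. If
(\ref{DC}) holds and $\sum n\lambda_n<\infty$, then $\rho$ is reached by a
semigroup with a unit (Theorem \ref{suff}). If $\rho$ is reached by a
semigroup with a unit, then $\int_1^\infty Z(1/x)^{-1}dx<\infty$ (Theorem
\ref{nec}). If $\rho$ is reached by any quantum Markov semigroup, then
$\int_1^\infty Z(1/x)^{-2}dx<\infty$ (Theorem \ref{necgeneral}). The last
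statement shows that some faithful normal states have no continuous root
whatever. We do not know whether a semigroup without units can reach a regular
state that violates (\ref{DC}); see Remark \ref{open}.

The necessity of (\ref{DC}) comes from a trace. The only nonzero eigenvalue of
$T_t$ is $1$, and we deduce in Section \ref{traces} that the eigenvalues of
$K_t$ have a sum of modulus at most $1$, however small $t$ may be. In Section
\ref{entire} we show that so much cancellation is incompatible with rapid
decay of the $\lambda_n$. A trace is used in a similar spirit, for finite
stochastic matrices, in the proof that a finitely dependent coloring cannot be
a Markov chain \cite[Section 5]{HL}. In our setting the operators need not be
compact, and a norm must first be found in which they have traces. The
function theory is modeled on the use of Carleman's formula for functions of
Cartwright class \cite{Lev}, although our functions need not be of exponential
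type. The construction in Section \ref{construction} uses the classical
cut-off functions of the Denjoy--Carleman theory \cite[Section 1.3]{Hor}.
\bigskip

\noindent\textbf{Conventions and Notation}

Except in Remark \ref{nonfaithful}, $\rho$ is an injective density operator on
$H$. Inner products are linear in the second variable, $|\xi\rangle\langle\eta|$
is the operator $\zeta\mapsto\langle\eta,\zeta\rangle\xi$, and $\Ad K$ is the
map $x\mapsto KxK^*$. The Hilbert--Schmidt class is denoted by $\mathcal{S}_2$,
and $\Tr$ is the trace of an operator acting on the Hilbert space
$\mathcal{S}_2$. Singular values are written $s_0\geq s_1\geq\cdots$, and
eigenvalues are repeated according to algebraic multiplicity. The letter $C$
denotes a constant that may change from line to line.

We use three standard facts. Lidskii's theorem says that the trace of a trace
class operator is the sum of its eigenvalues. Weyl's inequality says that the
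eigenvalues $\mu_n$ of a compact operator satisfy $\sum|\mu_n|^p\leq\sum s_n^p$
for every $p>0$. For both, see \cite{Sim}. Douglas's lemma \cite{Dou} says that
if $bb^*\leq aa^*$, then $b=ac$ for a contraction $c$. In particular, if
$\sigma\geq0$ is injective and $0\leq x\leq C\sigma$, there is a unique bounded
$y$ with $x=\sigma^{1/2}y\sigma^{1/2}$. We denote it by
$\sigma^{-1/2}x\sigma^{-1/2}$, and extend the notation by linearity.

\section{Completely Positive Maps, Units, and their Traces}\label{traces}

If $\{T_t\}_{t\geq0}$ reaches $\rho$, then
$T_t(\rho)=T_tT_1(\rho)=T_1T_t(\rho)=\rho$ for all $t$. In this section we
determine what equation (\ref{reach}) implies about the units of the
semigroup.

\begin{definition}\label{unit}
A \emph{unit} of $\{T_t\}_{t\geq0}$ is a strongly continuous semigroup
$\{K_t\}_{t\geq0}$ of operators on $H$ such that $T_t-\Ad K_t$ is completely
positive for every $t\geq0$.
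\end{definition}

The definition in \cite{Arv97} allows a factor $e^{ct}$ in front of $T_t$. We
have absorbed it in $K_t$.

\begin{lemma}\label{range}
Suppose that $\{T_t\}_{t\geq0}$ reaches $\rho$ and has a unit
$\{K_t\}_{t\geq0}$. Then each $K_t$ is a contraction, and each of the operators
$K_1$ and $K_t\rho^{1/2}$ is of the form $\rho^{1/2}c$ with $\|c\|\leq1$.
\end{lemma}

\begin{proof}
For a unit vector $\xi$ we have
$|K_t\xi\rangle\langle K_t\xi|\leq T_t(|\xi\rangle\langle\xi|)$. Taking traces
gives $\|K_t\xi\|\leq1$. When $t=1$ the right side is $\rho$, so
$K_1\xi=\rho^{1/2}\eta$ for a unique $\eta$, and $\|\eta\|\leq1$. Finally,
$K_t\rho K_t^*\leq T_t(\rho)=\rho$, and Douglas's lemma applies.
\end{proof}

The next proposition concerns a single completely positive map. Its proof
replaces $\rho$ by a larger weight $\sigma$, relative to which the map is of
trace class.

\begin{proposition}\label{tracebound}
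Assume that $Z(\beta)<\infty$ for all $\beta>0$. Let $\Phi$ be a completely
positive, trace preserving map such that $\Phi^m(x)=\tr(x)\rho$ for some
$m\geq1$ and all $x$. If $K\in B(H)$ and $\Phi-\Ad K$ is completely positive,
then the nonzero eigenvalues of $K$ are absolutely summable, and their sum has
modulus at most $1$.
\end{proposition}

\begin{proof}
Note that $\Phi(\rho)=\rho$. Put $\delta=1/(2m)$, $a_k=(m-k)\delta$, and
\[
\sigma=\sum_{k=0}^{m-1}\Phi^k(\rho^{a_k}).
\]
Then $\sigma$ is of trace class, $\sigma\geq\rho^{1/2}\geq\rho$, and
\[
\Phi(\sigma)=\sum_{k=1}^{m-1}\Phi^k(\rho^{a_k+\delta})+Z(\delta)\rho .
\]
For $\varepsilon,\lambda\in(0,1]$ and $a\geq0$ we have
$\lambda^{a+\delta}\leq\varepsilon\lambda^a+\varepsilon^{-2m}\lambda$: the first
term suffices if $\lambda^\delta\leq\varepsilon$, and otherwise the second
exceeds $1$. Consequently,
\[
\Phi(\sigma)\leq\varepsilon\sigma+(m+Z(\delta))\,\varepsilon^{-2m}\rho,
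\qquad 0<\varepsilon\leq1 .
\]
We may therefore form $J=\sigma^{-1/2}\Phi(\sigma)\sigma^{-1/2}$ and
$\rho_0=\sigma^{-1/2}\rho\sigma^{-1/2}$, and we have
$0\leq J\leq\varepsilon I+C\varepsilon^{-2m}\rho_0$. Since
$\rho^{1/4}=\sigma^{1/2}c$ for a contraction $c$, we have
$\rho_0=c\rho^{1/2}c^*$, and so $s_n(\rho_0)\leq\lambda_n^{1/2}$. Choosing
$\varepsilon=\lambda_n^{1/(4m+2)}$ in the minimax principle, we find that
$s_n(J)\leq C\lambda_n^{1/(4m+2)}$. Thus $\tr J^p<\infty$ for every $p>0$.

Define a completely positive map on $B(H)$ by
\[
\Psi(y)=\sigma^{-1/2}\Phi(\sigma^{1/2}y\sigma^{1/2})\sigma^{-1/2}.
\]
Since $\Psi(I)=J$, we can write $\Psi(y)=J^{1/2}\Psi_0(y)J^{1/2}$ with $\Psi_0$
a bounded linear map on $B(H)$. On $\mathcal{S}_2$ the map
$y\mapsto J^{1/4}\Psi_0(y)J^{1/4}$ is bounded, and the map
$y\mapsto J^{1/4}yJ^{1/4}$ is of trace class. Hence their composition $\Psi$ is
a trace class operator on $\mathcal{S}_2$. Now $\Psi(\rho_0)=\rho_0$, and
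$\Psi^m(y)=\tr(\sigma y)\rho_0$ has rank one as a function of $y$. So the only
nonzero eigenvalue of $\Psi$ is $1$, and it is simple. By Lidskii's theorem,
$\Tr\Psi=1$.

Since $K\sigma K^*\leq\Phi(\sigma)\leq C\sigma$, there is a bounded operator
$\tilde K$ with $K\sigma^{1/2}=\sigma^{1/2}\tilde K$. It satisfies
$\tilde K\tilde K^*\leq J$, so it is of trace class, and
$\Psi'=\Psi-\Ad\tilde K$ is completely positive. If $\{e_i\}$ is an orthonormal
basis of $H$, complete positivity gives
\[
\Tr\Psi'=\lim_{n\to\infty}\sum_{i,j\leq n}
\langle e_i,\Psi'(|e_i\rangle\langle e_j|)e_j\rangle\geq0 .
\]
Therefore $|\tr\tilde K|^2=\Tr\Ad\tilde K\leq1$.

It remains to see that $K$ and $\tilde K$ have the same nonzero eigenvalues.
The map $\Phi^m-\Ad K^m$ is positive, so, as in Lemma \ref{range}, the range of
$K^m$ lies in that of $\rho^{1/2}$, and hence in that of $\sigma^{1/2}$. Every
generalized eigenvector of $K$ for a nonzero eigenvalue lies in the range of
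$K^m$. Thus, for $\mu\neq0$, the injective intertwiner $\sigma^{1/2}$ maps the
generalized $\mu$-eigenspace of $\tilde K$ onto that of $K$. Another
application of Lidskii's theorem completes the proof.
\end{proof}

Now suppose that $\{T_t\}_{t\geq0}$ reaches $\rho$ and has a unit
$\{K_t\}_{t\geq0}$. By Lemma \ref{range}, $K_1$ is compact. Each of its
generalized eigenspaces for a nonzero eigenvalue is finite dimensional and
invariant under all the $K_t$, and on it $K_t=e^{-tG}$ for a matrix $G$. Let
$\{z_n\}$ be the list of the eigenvalues of all these matrices. We call them
the \emph{exponents} of the unit. The list may be empty, finite or infinite,
and $\re z_n\geq0$.

\begin{corollary}\label{exponents}
If $Z(\beta)<\infty$ for all $\beta>0$, then for every $t>0$,
\[
\sum_n e^{-t\re z_n}\leq Z(t/2)\qquad\text{and}\qquad
\Big|\sum_n e^{-tz_n}\Big|\leq1 .
\]
\end{corollary}

\begin{proof}
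The first inequality is Weyl's, because $s_n(K_1)\leq\lambda_n^{1/2}$. It shows
that the second sum is continuous in $t$, so we may take $t=p/q$ rational. Then
$K_t^q=K_1^p$. Hence the generalized eigenvectors of $K_t$ and of $K_1$ for
nonzero eigenvalues have the same linear span, and the nonzero eigenvalues of
$K_t$ are the numbers $e^{-tz_n}$. Apply Proposition \ref{tracebound} with
$\Phi=T_t$, $K=K_t$ and $m=q$.
\end{proof}

\section{Entire Functions Bounded in a Half-Plane}\label{entire}

We prove one lemma about entire functions and draw two consequences from it.
The first will be applied to units with infinitely many exponents. The second
will be applied to the remaining units, and also to semigroups that are not
assumed to have a unit. Call a function $\nu$ on $[1,\infty)$ a \emph{gauge} if
it is positive, continuous, strictly increasing and unbounded.

\begin{lemma}\label{carleman}
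Let $F$ be a nonconstant entire function with $|F(s)|\leq1$ for $\re s\geq1$,
and let $\mu$ be the positive measure $\Delta\log^+|F|$. If $\nu$ is a gauge
such that $\mu\{\re s\geq-x\}\leq\nu(x)$ for all $x\geq1$, then
$\int_1^\infty dx/\nu(x)<\infty$.
\end{lemma}

\begin{proof}
Put $u(z)=\log^+|F(2-z)|$, and from now on write $\mu$ for $\Delta u$. Then $u$
vanishes for $\re z\leq1$, and $\mu\{\re z\leq a\}\leq\nu(a)$ for $a\geq1$. By
Liouville's theorem $u$ is not identically zero. Since it vanishes on an open
set, it is not harmonic, and so $\mu\neq0$.

Let $M(R)=\mu\{|z|<R\}$. For real $w<1$ with $|w|<R$ we have $u(w)=0$, and the
Poisson--Jensen formula \cite[Section 4.5]{Ran} reads
\[
\int_0^{2\pi}u(Re^{i\phi})\frac{R^2-w^2}{|Re^{i\phi}-w|^2}\,d\phi
=\int_{|z|<R}\log\Big|\frac{R^2-\bar zw}{R(z-w)}\Big|\,d\mu(z).
\]
Take first $w=-R/2$. The kernel on the left is at least $1/3$, and the one on
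the right is at most $\log2$ when $\re z\geq0$. So
$\int u(Re^{i\phi})\,d\phi\leq(3\log2)M(R)$. Next differentiate the formula at
$w=0$. We obtain
\begin{equation}\label{Lambda}
\Lambda(R):=\int_{|z|<R}\re z\Big(\frac1{|z|^2}-\frac1{R^2}\Big)d\mu
=\frac2R\int_0^{2\pi}u(Re^{i\phi})\cos\phi\,d\phi\leq\frac{5M(R)}R .
\end{equation}
The function $\Lambda$ is nondecreasing, locally absolutely continuous and
eventually positive, and almost everywhere
\[
\Lambda'(R)=\frac2{R^3}\int_{|z|<R}\re z\,d\mu .
\]

Put $y(R)=R\Lambda(R)/10$, which increases to infinity. For $R$ beyond a large
$R_0$, define $a(R)=\nu^{-1}(y(R))$. By (\ref{Lambda}),
$2y\leq M(R)\leq\nu(R)$, so $a\leq R$. Moreover, the part of the disc where
$\re z>a$ has measure at least $M(R)-\nu(a)\geq y$. Hence
$\Lambda'\geq2ay/R^3=a\Lambda/(5R^2)$, and
\[
\frac{a\,y'}{y^2}=\frac{10}{\Lambda^2}\Big(\frac{a\Lambda}{R^2}+\frac aR\Lambda'\Big)
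\leq\frac{60\Lambda'}{\Lambda^2}.
\]
By Tonelli's theorem and a change of variable,
\[
\int_{a(R_0)}^\infty\frac{dx}{\nu(x)}
\leq\int_{y(R_0)}^\infty\frac{\nu^{-1}(y)}{y^2}\,dy\leq\frac{60}{\Lambda(R_0)}.
\]
\end{proof}

\begin{proposition}\label{powersums}
Let $\{z_n\}$ be an infinite sequence with $\re z_n\geq0$ such that
$Y(t)=\sum e^{-t\re z_n}$ is finite for every $t>0$. If
$\theta(t)=\sum e^{-tz_n}$ satisfies $|\theta(t)|\leq1$ for every $t>0$, then
$\int_1^\infty dx/Y(1/x)<\infty$.
\end{proposition}

\begin{proof}
For $\re s>0$ put
\[
L(s)=\int_0^\infty(e^{-t}-e^{-st})\,\theta(t)\,\frac{dt}t,\qquad F(s)=e^{L(s)}.
\]
Then $L(1)=0$ and $|L'(s)|\leq1/\re s$. For $\re s\geq1$, integration along the
polygon with vertices $1$, $|s|$, $|s|+i\im s$, $s$ gives $|F(s)|\leq e|s|^2$.
Deleting a term $z$ from the sequence multiplies $F$ by $(1+z)/(s+z)$. We delete
two terms, but keep the original $Y$. From now on, then, $|\theta|\leq3$ and $F$
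is bounded for $\re s\geq1$.

To continue $F$ to the plane, fix a smooth function
$\eta:\mathbb{R}\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$. For $\re\zeta>0$ let
\[
g(\zeta)=\int_0^\infty\frac{\eta(v)}v\,e^{-\zeta v}dv,\qquad
E(\zeta)=e^{-g(\zeta)} .
\]
Integration by parts gives
\begin{align*}
g(\zeta)&=\frac1{\zeta^2}\int_1^\infty\Big(\frac{\eta(v)}v\Big)''e^{-\zeta v}dv,\\
-g'(\zeta)&=\frac1\zeta\int_1^2\eta'(v)e^{-\zeta v}dv
=\frac1{\zeta^2}\int_1^2\eta''(v)e^{-\zeta v}dv .
\end{align*}
The second line shows that $-g'(\zeta)-1/\zeta$ is entire. So $E$ extends to an
entire function whose only zero is a simple one at $0$. The first line gives
$|g(\zeta)|\leq Ce^{-\re\zeta}|\zeta|^{-2}$ for $\re\zeta>0$. By integrating $g'$
along horizontal segments, we extend this bound to $\re\zeta\geq-1$,
$|\im\zeta|\geq1$. Writing $W(\zeta)=e^{-\re\zeta}/(1+(\im\zeta)^2)$, we conclude
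that
\begin{equation}\label{Ebounds}
\begin{aligned}
\log|E(\zeta)|&\leq CW(\zeta)&&\text{for }\re\zeta\geq-1,\\
\log|E(\zeta)|&\geq-CW(\zeta)&&\text{for }\re\zeta\geq1 .
\end{aligned}
\end{equation}

Let $x\geq1$. Splitting the integral for $L$ by means of $\eta(xt)$, we find a
constant $c_x$ such that
\begin{equation}\label{product}
F(s)=e^{c_x+h_x(s)}\prod_nE\Big(\frac{s+z_n}x\Big),
\end{equation}
where
\[
h_x(s)=\int_0^{2/x}(1-\eta(xt))(e^{-t}-e^{-st})\,\theta(t)\,\frac{dt}t .
\]
The function $h_x$ is entire. Since $\re z_n\to\infty$ and $Y(1/x)<\infty$, the
product converges locally uniformly in the plane. Thus $F$ extends to an entire
function. It vanishes at the points $-z_n$ and $F(1)=1$, so it is not constant.

Let $s=b+i\omega$ with $-x\leq b\leq1$, and compare (\ref{product}) at $s$ and
at $s'=x+i\omega$. We have
\[
|h_x(s)-h_x(s')|\leq3\int_0^2(e^v-e^{-v})\frac{dv}v ,
\]
and $F(s')$ is bounded. So (\ref{Ebounds}) gives
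\[
\log|F(s)|\leq C_1+C\sum_nW\Big(\frac{z_n+i\omega}x\Big),
\]
with constants independent of $x$ and $s$. Enlarge $C_1$ so that
$u=\log^+|e^{-C_1}F|$ vanishes for $\re s\geq1$. Integrating over $\omega$ and
$b$, we obtain
\[
\iint_{\re s\geq-x}u\,db\,d\omega\leq Cx^2\,Y(1/x).
\]
For $R\geq x$ choose a smooth, compactly supported $\varphi\geq0$ that vanishes
for $\re s\leq-x$, equals $1$ on $[-x/2,x]\times[-R,R]$, and satisfies
$|\Delta\varphi|\leq C/x^2$. If $\mu=\Delta u$, then
$\int\varphi\,d\mu=\iint u\,\Delta\varphi\leq CY(1/x)$. Letting $R\to\infty$ and
replacing $x$ by $2x$, we see that $\mu\{\re s\geq-x\}\leq CY(1/(2x))$. The
right side is a gauge, and Lemma \ref{carleman} applies.
\end{proof}

\begin{proposition}\label{volterra}
Let $\{S_t\}_{t\geq0}$ be a strongly continuous contraction semigroup on an
infinite dimensional Hilbert space with closed unit ball $\mathcal{B}$. Let $D$
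be an injective positive operator with $\|D\|<1$ and $\tr D^p<\infty$ for all
$p>0$. Suppose that there are a constant $C$ and a vector $\xi\neq0$ such that
\begin{enumerate}
\item[(i)] $S_1\mathcal{B}\subseteq CD\mathcal{B}$, and
$S_t\xi\in CD\mathcal{B}$ for $0\leq t\leq1$;
\item[(ii)] $\|S_n\xi\|^{1/n}\to0$ as $n\to\infty$.
\end{enumerate}
Then $\int_1^\infty dx/\tr D^{1/x}<\infty$.
\end{proposition}

\begin{proof}
We may take $\|\xi\|=1$. Let $A$ be the generator. By (ii), the function
$v(s)=\int_0^\infty e^{-st}S_t\xi\,dt$ is entire. It takes values in the domain
of $A$, and $(s-A)v(s)=\xi$. The entire function $F(s)=\langle\xi,v(s)\rangle$
satisfies $|F(s)|\leq1$ for $\re s\geq1$. It is not constant, because
$sF(s)\to1$ as $s\to+\infty$.

For $|w|=1$ let $\{S^w_t\}_{t\geq0}$ be the semigroup generated by
$A+w|\xi\rangle\langle\xi|$. Then $\|S^w_t\|\leq e^t$ and
\[
S^w_1=S_1+w\int_0^1|S_{1-t}\xi\rangle\langle\xi|\,S^w_t\,dt .
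\]
The set $D\mathcal{B}$ is closed and absolutely convex. So (i) shows that
$S^w_1=Dc_w$, where the operators $c_w$ are bounded uniformly in $w$. Hence
$s_n(S_1^w)\leq Cs_n(D)$.

If $wF(s)=1$, then $v(s)$ is an eigenvector of $A+w|\xi\rangle\langle\xi|$ with
eigenvalue $s$, and so an eigenvector of $S_1^w$ with eigenvalue $e^s$. Distinct
solutions $s$ give linearly independent vectors. Weyl's inequality with $p=1/x$
now shows that, for $x\geq1$, there are at most $C\tr D^{1/x}$ solutions with
$\re s\geq-x$. For all but countably many $w$, the zeros of $1-wF$ are simple.
Finally,
\[
\log^+|F|=\frac1{2\pi}\int_0^{2\pi}\log|1-e^{i\phi}F|\,d\phi ,
\]
so $\mu=\Delta\log^+|F|$ is the integral over $\phi$ of the counting measures of
these zeros. Thus $\mu\{\re s\geq-x\}\leq C\tr D^{1/x}$, and Lemma
\ref{carleman} applies.
\end{proof}

\section{Obstructions to Continuous Roots}

We can now prove the two necessary conditions. In both we put $1/\infty=0$. If
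$Z(\beta)=\infty$ for some $\beta>0$, the integrands vanish for large $x$ and
there is nothing to prove. So we assume in both proofs that $Z$ is finite.

\begin{theorem}\label{nec}
If $\rho$ is reached by a quantum Markov semigroup that has a unit, then
\[
\int_1^\infty\frac{dx}{Z(1/x)}<\infty .
\]
\end{theorem}

\begin{proof}
Let $\{K_t\}_{t\geq0}$ be a unit. If it has infinitely many exponents, the
assertion follows from Corollary \ref{exponents} and Proposition
\ref{powersums}, since $Y(1/x)\leq Z(1/(2x))$.

Otherwise, the Riesz projection of $K_1$ for its nonzero spectrum has finite
rank. Its kernel therefore contains a nonzero vector $\xi$ of the infinite
dimensional space $\rho^{1/2}H$. The restriction of $K_1$ to this kernel is
quasinilpotent, so $\|K_n\xi\|^{1/n}\to0$. By Lemma \ref{range}, Proposition
\ref{volterra} applies with $S_t=K_t$ and $D=\rho^{1/2}$.
\end{proof}

\begin{theorem}\label{necgeneral}
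If $\rho$ is reached by a quantum Markov semigroup, then
\[
\int_1^\infty\frac{dx}{Z(1/x)^2}<\infty .
\]
\end{theorem}

\begin{proof}
A unital positive map $\Theta$ on $B(H)$ that preserves the state
$\tr(\rho\,\cdot)$ induces a contraction on $\mathcal{S}_2$ by the formula
$\rho^{1/4}a\rho^{1/4}\mapsto\rho^{1/4}\Theta(a)\rho^{1/4}$; see
\cite[Theorem 5.1]{HJX}. Let $S_t$ be the contraction induced by $\Theta_t$. The
semigroup $\{S_t\}_{t\geq0}$ is weakly continuous, and hence strongly
continuous. Since $\Theta_1(a)=\tr(\rho a)I$, the operator $S_1$ is the
orthogonal projection onto the line through $\rho^{1/2}$.

Let $D(y)=\rho^{1/8}y\rho^{1/8}$, so that $\Tr D^p=Z(p/8)^2$. Choose $a\neq0$
with $\tr(\rho a)=0$, and put $\xi=\rho^{1/4}a\rho^{1/4}$. Then $S_1\xi=0$.
Furthermore,
\[
\rho^{1/2}=D(\rho^{1/4}),\qquad S_t\xi=D(\rho^{1/8}\Theta_t(a)\rho^{1/8}),
\]
and the arguments of $D$ are bounded in $\mathcal{S}_2$. So Proposition
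\ref{volterra} applies.
\end{proof}

\section{Nilpotent Semigroups and the Construction of Roots}\label{construction}

We begin with a device for changing the state that a semigroup reaches.

\begin{lemma}\label{reset}
Let $\{T^0_t\}_{t\geq0}$ be a quantum Markov semigroup such that $T^0_\tau$
vanishes on the operators of trace zero, for some $\tau>0$. Suppose that
$T^0_t(\rho)\leq e^{ct}\rho$ for some $c\geq0$ and all $t\geq0$. Then
\[
T_t(x)=e^{-ct}T^0_t(x)+\tr(x)\big(\rho-e^{-ct}T^0_t(\rho)\big)
\]
is a quantum Markov semigroup, and $T_\tau(x)=\tr(x)\rho$. If $\{K_t\}_{t\geq0}$
is a unit of $\{T^0_t\}_{t\geq0}$, then $\{e^{-ct/2}K_t\}_{t\geq0}$ is a unit of
$\{T_t\}_{t\geq0}$.
\end{lemma}

\begin{proof}
Both summands are completely positive, which also proves the last assertion.
The map $T_t$ fixes $\rho$, and it agrees with $e^{-ct}T_t^0$ on the invariant
subspace of operators of trace zero. The other assertions follow from this.
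\end{proof}

We shall apply the lemma to a root of a pure state. Write
$H=\mathbb{C}e_0\oplus H_0$ and $p_0=|e_0\rangle\langle e_0|$. Let
$\{S_t\}_{t\geq0}$ be a strongly continuous contraction semigroup on $H_0$ with
$S_\tau=0$, and put $K_t=1\oplus S_t$. Then
\begin{equation}\label{Tzero}
T^0_t(x)=K_txK_t^*+\tr(x-K_txK_t^*)\,p_0
\end{equation}
is a quantum Markov semigroup with unit $\{K_t\}_{t\geq0}$, and
$T^0_\tau(x)=\tr(x)p_0$. To have $T^0_t(\rho)\leq e^{ct}\rho$, we need the finite
dimensional spectral subspaces of $\rho$ to be very nearly invariant under
$S_t$. They cannot be exactly invariant, because $S_\tau=0$.

Such subspaces can be found for the backward shift $(S_tf)(v)=f(v+t)$ on
$L^2(0,\infty)$, whose generator $A$ is differentiation. Put
$r_n=\log(1/\lambda_n)$, assume (\ref{DC}), and set
\[
k_j=4^j,\qquad d_j=2k_j+1,\qquad x_j=\sum_{i=0}^j2^{j-i}(1+2r_{d_{i+1}}).
\]
Since $\{r_n\}$ is nondecreasing, (\ref{DC}) implies that
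$\sum4^{-i}r_{d_{i+1}}<\infty$. Therefore
\begin{equation}\label{xj}
x_{j+1}\geq2x_j,\qquad x_j\geq2^j,\qquad x_j\geq2r_{d_{j+1}},\qquad
\sum_j\frac{x_j}{k_j}<\infty .
\end{equation}
Put $\delta_j=30x_{j+1}/k_{j+1}$, and take $j_0$ so large that
$\sum_{j\geq j_0}\delta_j\leq1$. Define $\tau_{j_0}=1$ and
$\tau_{j+1}=\tau_j+\delta_j$, so that $1\leq\tau_j\leq2$. For $j\geq j_0$ let
\[
U_j=\operatorname{span}\{e^{-x_jv}e^{2\pi ikv/\tau_j}:k\in\mathbb{Z},\ |k|\leq k_j\}
\subseteq L^2(0,\infty).
\]
This space has dimension $d_j$ and is invariant under the shift, and
$S_{\tau_j}$ acts on it as the scalar $e^{-x_j\tau_j}$. The spaces $U_j$ are not
nested, but they almost are.

\begin{lemma}\label{nested}
There is an absolute constant $C$ such that every unit vector in $U_j$ is
within $Ce^{-x_j}$ of $U_{j+1}$.
\end{lemma}

\begin{proof}
Write $x,\tau,\delta$ for $x_j,\tau_j,\delta_j$, and $x',\tau'$ for
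$x_{j+1},\tau_{j+1}$. Let
\[
f(v)=e^{-xv}\sum_{|k|\leq k_j}c_ke^{2\pi ikv/\tau}
\]
be a unit vector in $U_j$, regarded as a function on the whole line. Its norms
in $L^2(\tau,\infty)$ and $L^2(-\tau,\infty)$ are $e^{-x\tau}$ and $e^{x\tau}$.
Also $|c_k|\leq e^{x\tau}\leq e^{x'}$.

Let $\ell=\lceil4x'\rceil\leq5x'$. Let $\chi$ be the convolution of the
indicator of $[-\delta/2,\tau+\delta/2]$ with $\ell$ copies of the uniform
probability density on $[-\delta/(2\ell),\delta/(2\ell)]$. Then
$0\leq\chi\leq1$, $\chi=1$ on $[0,\tau]$, and $\chi=0$ off $(-\delta,\tau')$. Put
\[
G(v)=\sum_{m\in\mathbb{Z}}e^{-mx'\tau'}(\chi f)(v-m\tau').
\]
For $v\geq0$ the terms with $m<0$ vanish. Since $x'\tau'\geq2x\tau$, we have, in
$L^2(0,\infty)$,
\[
\|G-f\|\leq e^{-x\tau}+e^{x\tau}\sum_{m\geq1}e^{-mx'\tau'}\leq3e^{-x}.
\]

The function $e^{x'v}G(v)$ is the periodization of $e^{x'v}\chi(v)f(v)$ with
period $\tau'$. Its $n$th Fourier coefficient is
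\[
\frac1{\tau'}\sum_{|k|\leq k_j}c_k\int\chi(v)e^{\zeta_{k,n}v}dv,\qquad
\zeta_{k,n}=x'-x+2\pi i\Big(\frac k\tau-\frac n{\tau'}\Big).
\]
If $|n|>k_{j+1}=4k_j$, then $|\zeta_{k,n}|\geq\pi|n|-2\pi k_j\geq|n|$. The
integral is the product of the corresponding integrals of the convolution
factors of $\chi$, and $2\ell/(\delta|n|)\leq1/3$. So
\[
\Big|\int\chi(v)e^{\zeta_{k,n}v}dv\Big|
\leq e^{x'\tau'}\frac2{|n|}\Big(\frac{2\ell}{\delta|n|}\Big)^{\ell}
\leq\frac{2e^{-2x'}}{|n|}.
\]
Thus the Fourier coefficients with $|n|>k_{j+1}$ have modulus at most
$2d_je^{-x'}/|n|$. Discarding them turns $G$ into an element of $U_{j+1}$. It
changes $G$ by at most $Ck_j^{1/2}e^{-x'}$ in $L^2(0,\infty)$, and this is at
most $Ce^{-x}$ by (\ref{xj}).
\end{proof}

Small rotations of the spaces $U_j$ now produce a true nest. The result is the
following.

\begin{proposition}\label{triangular}
Assume (\ref{DC}). Then there are a shift invariant closed subspace $H_0$ of
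$L^2(0,\infty)$ on which $S_2=0$, and an orthonormal basis $\{e_n\}_{n\geq1}$ of
$H_0$ contained in the domain of $A$, with the following properties. If $Q_n$ is
the projection onto the span of $e_1,\ldots,e_n$, then
\[
\|(I-Q_n)AQ_n\|\leq C\lambda_{n+1}\qquad\text{and}\qquad
-2\re\tr(AQ_n)\leq Cn^2 .
\]
\end{proposition}

\begin{proof}
Since the constant in Lemma \ref{nested} is absolute, we may suppose that $j_0$
was chosen so that the bound there is less than $1$ for $j\geq j_0$. The polar
decomposition of the orthogonal projection from $U_j$ into $U_{j+1}$ then gives
an isometry $J_j:U_j\to U_{j+1}$ with $\|J_jf-f\|\leq Ce^{-x_j}\|f\|$.

We need a bound for $A$ on the finite dimensional invariant subspace
$U_j+U_{j+1}$. Let $a$ be its matrix in an orthonormal basis that makes it
triangular. Since $a+a^*\leq0$, the strictly triangular part of $a$ has
Hilbert--Schmidt norm at most $\|a+a^*\|_2\leq-2\re\tr a$. There are $O(k_j)$
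eigenvalues, each of modulus $O(k_j)$ by (\ref{xj}). Hence $\|a\|\leq Ck_j^2$.

Let $f\in U_j$ be a unit vector, and define $f_j=f$ and $f_{i+1}=J_if_i$ for
$i\geq j$. The graph norm of $f_{i+1}-f_i$ is at most $Ck_i^2e^{-x_i}$. Since
$A$ is closed, the limit $W_jf=\lim_if_i$ exists and lies in the domain of $A$,
and by (\ref{xj}),
\[
\|W_jf-f\|+\|A(W_jf-f)\|\leq Ck_j^2e^{-x_j}.
\]
Apply this to $f$ and to $Af\in U_j$. Since $k_j\leq x_j^2$, we find that
\begin{equation}\label{intertwine}
\|AW_jf-W_jAf\|\leq Ck_j^4e^{-x_j}\leq Ce^{-x_j/2}\leq C\lambda_{d_{j+1}} .
\end{equation}

Each $W_j$ is an isometry, and $W_j=W_{j+1}J_j$. So the spaces $V_j=W_jU_j$
increase. Let $H_0$ be the closure of their union. With $f$ and $f_i$ as above,
$S_tf_i$ belongs to $U_i$, so its distance from $V_i$ tends to $0$. Hence
$S_tW_jf\in H_0$, and $H_0$ is invariant. Also
$\|S_2f_i\|\leq\|S_{\tau_i}f_i\|=e^{-x_i\tau_i}\to0$, so $S_2$ vanishes on $H_0$.

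Choose the basis so that $e_1,\ldots,e_{d_j}$ span $V_j$ for each $j\geq j_0$,
and so that the compression of $A$ to each $V_{j+1}\ominus V_j$ is upper
triangular. By (\ref{intertwine}),
$\|(I-Q_{d_j})AQ_{d_j}\|\leq C\lambda_{d_{j+1}}$. If $d_j\leq n<d_{j+1}$,
triangularity gives
\[
(I-Q_n)AQ_n=(I-Q_n)AQ_{d_j}+(I-Q_{d_{j+1}})A(Q_n-Q_{d_j}),
\]
and both terms have norm at most $C\lambda_{d_{j+1}}\leq C\lambda_{n+1}$.

Finally, $-2\re\tr(AQ_n)$ is nondecreasing in $n$, because $A$ is dissipative.
By (\ref{intertwine}), its value at $n=d_j$ is $2x_jd_j+O(d_j)=O(d_j^2)$. The
finitely many $n<d_{j_0}$ are accommodated by enlarging $C$.
\end{proof}

\begin{theorem}\label{suff}
If $\rho$ satisfies (\ref{DC}) and $\sum n\lambda_n<\infty$, then $\rho$ is
reached by a quantum Markov semigroup that has a unit.
\end{theorem}

\begin{proof}
Identify $H$ with $\mathbb{C}e_0\oplus H_0$, where $H_0$ and its basis come from
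Proposition \ref{triangular}, in such a way that $\rho e_n=\lambda_ne_n$ for all
$n\geq0$. Then
\[
\rho=\lambda_0p_0+\sum_{n\geq1}(\lambda_n-\lambda_{n+1})Q_n ,
\]
with convergence in trace norm. Define $T_t^0$ by (\ref{Tzero}), and let
$\mathcal{L}$ be its generator. We have $\mathcal{L}(p_0)=0$. Since the range of
$Q_n$ lies in the domain of $A$, the projection $Q_n$ lies in the domain of
$\mathcal{L}$. With $B_n=(I-Q_n)AQ_n$,
\[
\mathcal{L}(Q_n)=AQ_n+(AQ_n)^*-2\re\tr(AQ_n)\,p_0\leq B_n+B_n^*+Cn^2p_0 ,
\]
because $Q_nAQ_n$ is dissipative.

For $m>n$ and $\|\xi\|\leq1$ we have
$|\langle e_m,B_n\xi\rangle|\leq\|B_{m-1}\|\leq C\lambda_m$. Hence
$\|\rho^{-1/2}B_n\|^2\leq C\sum_m\lambda_m\leq C$. Since $B_n=B_nQ_n$, it follows
that $B_n=\rho^{1/2}b_n\rho^{1/2}$ with $\|b_n\|\leq C\lambda_n^{-1/2}$. As
$p_0\leq\rho/\lambda_0$, we conclude that
\[
\mathcal{L}(Q_n)\leq C(\lambda_n^{-1/2}+n^2)\rho .
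\]
Now
\[
\sum_{n\geq1}(\lambda_n-\lambda_{n+1})\lambda_n^{-1/2}\leq2,\qquad
\sum_{n\geq1}(\lambda_n-\lambda_{n+1})n^2\leq2\sum_{n\geq1}n\lambda_n .
\]
So there is a $c\geq0$ such that every partial sum $\rho'$ of the series for
$\rho$ satisfies $\mathcal{L}(\rho')\leq c\rho$. Consequently
$T^0_t(\rho')\leq\rho'+c\int_0^tT^0_v(\rho)\,dv$, and in the limit
\[
T^0_t(\rho)\leq\rho+c\int_0^tT^0_v(\rho)\,dv .
\]
Gronwall's inequality, applied to $\langle\xi,T^0_t(\rho)\xi\rangle$ for each
$\xi$, gives $T_t^0(\rho)\leq e^{ct}\rho$. We apply Lemma \ref{reset} with
$\tau=2$ and rescale time.
\end{proof}

\section{Regular States and Gibbs States}

For regular states the necessary condition and the sufficient condition
coincide.

\begin{theorem}\label{main}
Let $\rho$ be a faithful, regular density operator. The following are
equivalent.
\begin{enumerate}
\item[(i)] Some quantum Markov semigroup with a unit reaches $\rho$.
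\item[(ii)] $\int_1^\infty dx/Z(1/x)<\infty$.
\item[(iii)] $\sum_{n\geq1}n^{-2}\log(1/\lambda_n)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) is Theorem \ref{nec}. For large $x$, regularity gives
\[
Z(1/x)\leq N(x)+\sum_{k\geq0}e^{-2^k}N(2^{k+1}x)\leq CN(x).
\]
So (ii) implies that $1/N$ is integrable at infinity. With
$r_n=\log(1/\lambda_n)$ we have
\[
\int_{r_0}^\infty\frac{dx}{N(x)}=\sum_{n\geq1}\frac{r_n-r_{n-1}}n
=\sum_{n\geq1}\frac{r_n-r_0}{n(n+1)},
\]
and (iii) follows. Finally, regularity implies that $N$ has polynomial growth.
Hence $r_n\geq n^\varepsilon$ for some $\varepsilon>0$ and all large $n$, so
$\sum n\lambda_n<\infty$. Thus (iii) implies (i), by Theorem \ref{suff}.
\end{proof}

\begin{corollary}\label{gibbs}
Let $h$ be a positive self-adjoint operator with compact resolvent. Suppose
that the number of its eigenvalues below $x$ is comparable to $x^d$ for large
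$x$, where $d>0$. Let $\beta>0$ and $\rho=e^{-\beta h}/\tr e^{-\beta h}$.
\begin{enumerate}
\item[(1)] A quantum Markov semigroup with a unit can reach $\rho$ if and only
if $d>1$.
\item[(2)] If $d\leq1/2$, then no quantum Markov semigroup reaches $\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both $N(x)$ and $Z(1/x)$ are comparable to $x^d$. Apply Theorems \ref{main} and
\ref{necgeneral}.
\end{proof}

For $k$ harmonic oscillators, $d=k$. So if $\rho$ is a Gibbs state of a single
oscillator, then $\rho\otimes\rho$ is reached by a semigroup with a unit, while
$\rho$ is not. For a free particle on a compact Riemannian manifold of dimension
$k$, Weyl's law gives $d=k/2$, and the condition in (1) becomes $k\geq3$. The
Gibbs states of a particle on a circle have no continuous roots at all.

\begin{remark}\label{nonfaithful}
Faithfulness plays only a small role. Suppose that $\rho$ has infinite rank and
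a nonzero kernel. If a semigroup reaches $\rho$, the relations
$T_t(\rho)=\rho$ and $K_t\rho K_t^*\leq\rho$ allow us to restrict it, and any
unit, to the support of $\rho$. So Theorems \ref{nec} and \ref{necgeneral} hold
for the nonzero eigenvalues. Moreover, the corner $B(\ker\rho)$ is invariant
under each $\Theta_t$ and is annihilated by $\Theta_1$, so $\ker\rho$ must be
infinite dimensional. Conversely, if it is, then Theorem \ref{suff} remains
true: add to $S_t$ in (\ref{Tzero}) a copy of the nilpotent shift on $L^2(0,1)$,
acting on $\ker\rho$. This does not change $T_t^0(\rho)$.
\end{remark}

\begin{remark}\label{open}
Two matters remain undecided. For irregular eigenvalue lists there is a gap
between Theorems \ref{nec} and \ref{suff}. For semigroups without units we have
only Theorem \ref{necgeneral}. In particular, we do not know whether the Gibbs
states of Corollary \ref{gibbs} with $1/2<d\leq1$ have continuous roots. If one
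of them does, then the minimal endomorphic dilation of every such root is
non-spatial.
\end{remark}

\end{document}
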